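\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Competitive exclusion in the chemostat for all increasing response functions and moderate removal rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ species competing for one nutrient in a chemostat with dilution rate $D$, arbitrary increasing response functions, and species-specific removal rates $D_i$. We prove that the species with the lowest break-even concentration excludes all the others if every $D_i$ is at most $3D/2$. The same holds if one removal rate is arbitrary and the others are at most $D$. Earlier results for different removal rates restrict either the shape of the response functions or the spread of the rates relative to the gap between break-even concentrations. Neither restriction is needed here. The proofs apply Jensen's inequality to weighted averages of the past births. Finally, we show that monotonicity cannot be dropped: for any two different removal rates, a Monod species and a Haldane species can coexist on a periodic orbit.
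\end{abstract}

\section{Introduction}

The competitive exclusion principle for the chemostat goes back to Hsu, Hubbell and Waltman \cite{HHW} (1977). It says that, among species sharing a single nutrient, only the one that can live on the lowest concentration survives. We refer to the books \cite{HLRS,SW} for the theory and its applications.

This article is concerned with the system
\begin{equation}\label{1.1}
\left\{
\begin{array}{l}
S'=D(S^0-S)-\displaystyle\sum_{i=1}^n p_i(S)x_i,\\[3mm]
x_i'=\big(p_i(S)-D_i\big)x_i,\qquad i=1,\dots,n,
\end{array}
\right.
\end{equation}
with nonnegative initial values. Here $S$ is the nutrient concentration, $S^0>0$ its input value and $D>0$ the dilution rate. Species $i$ has density $x_i$, response function $p_i$ and removal rate $D_i>0$. The constant yields have been scaled out. Mortality gives $D_i>D$, and retention of the biomass gives $D_i<D$. The break-even concentration $\lambda_i$ is defined by $p_i(\lambda_i)=D_i$, with $\lambda_i=+\infty$ if there is no solution.

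\begin{assumption}\label{ASS1.1}
Each $p_i$ belongs to $C^1([0,\infty))$, with $p_i(0)=0$ and $p_i'(S)>0$ for $S>0$. Moreover $\lambda_1<S^0$, and $\lambda_1<\lambda_2\le\dots\le\lambda_n$.
\end{assumption}

Competitive exclusion means that every solution with $x_1(0)>0$ converges to
\[
E_1=\left(\lambda_1,\frac{D(S^0-\lambda_1)}{D_1},0,\dots,0\right).
\]
When all $D_i$ equal $D$, this follows from Assumption \ref{ASS1.1} alone. It was proved by Armstrong and McGehee \cite{AM}, and Butler and Wolkowicz \cite{BW} also treated nonmonotone responses (see \cite{RV} for a more recent proof). These arguments use the conservation law $S+\sum_i x_i\to S^0$, which is lost as soon as one $D_i$ differs from $D$. Whether monotonicity still suffices for different removal rates is a long-standing problem; see \cite{SW,DLS,Sari10}.

In Theorem \ref{TH-GAS} we give a positive answer, for any number of species and all increasing response functions, whenever
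\begin{equation}\label{1.2}
D_i\le \tfrac32 D\quad\text{for all } i,
\end{equation}
and also whenever
\begin{equation}\label{1.3}
D_i\le D\quad\text{for all $i$ with at most one exception.}
\end{equation}
Condition \eqref{1.2} allows any amount of retention and any death rates up to $D/2$. In \eqref{1.3} the exceptional rate is arbitrary, and it need not be that of the winner. For two species, \eqref{1.3} reads $\min(D_1,D_2)\le D$.

The earlier results known to us for different removal rates are of two kinds. Those of the first kind restrict the response functions. Hsu \cite{Hsu} found a Lyapunov function for Monod responses. Wolkowicz and Lu \cite{WL} extended the method to a larger class, defined by an inequality linking each $p_i$ to $p_1$. Further conditions of this nature are due to Sari and Mazenc \cite{SM} and Sari \cite{Sari13}, and Fiedler and Hsu \cite{FH} gave conditions that exclude periodic orbits. The results of the second kind, by Wolkowicz and Xia \cite{WX} and Li \cite{Li}, are the closest to ours. They allow general responses, under a smallness condition of the form
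\[
\frac{DS^0}{\min(D,D_1,\dots,D_n)}-\frac{DS^0}{\max(D,D_1,\dots,D_n)}<\lambda_2-\lambda_1 .
\]
The rates admitted by this condition shrink to $D_i=D$ as $\lambda_2-\lambda_1\to0$ or $S^0\to\infty$. In contrast, \eqref{1.2} and \eqref{1.3} involve nothing but the rates.

To explain the method, we introduce the notation
\[
P_i(t)=p_i(S(t)),\quad g_i(t)=P_i(t)-D_i,\quad b_i(t)=P_i(t)x_i(t),\quad B(t)=\sum_i b_i(t).
\]
Thus $b_i$ is the flux of births of species $i$. On a bounded complete orbit, the first equation of \eqref{1.1} becomes
\begin{equation}\label{1.4}
S^0-S(t)=\sum_i\int_0^\infty e^{-Da}\,b_i(t-a)\dd a .
\end{equation}
The nutrient is therefore determined by an average of the past births, as in an age-structured model. For Gurtin--MacCamy's model, Ma and Magal \cite{MM} integrated a convex function of the past births against the tail of the averaging kernel. Jensen's inequality then reduced the decay of this functional to a scalar inequality in which the kernel no longer appears. Functionals with such weights go back to Magal, McCluskey and Webb \cite{MMW}.

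We use the idea of \cite{MM} in two ways. Under \eqref{1.3}, we attach to each species a functional of this type. Its reference state moves with the solution, and its convex function is fitted to $p_i$. The estimate for $D_i\le D$ is related to the multiplier inequalities of Zames and Falb \cite{ZF} and Freedman and Zames \cite{FZ} in control theory. Under \eqref{1.2}, we let the kernel itself depend on the solution. We obtain an inequality of Jensen's type for each $b_i$, and it forces the successive maxima of $S$ to decrease.

We do not claim that the constant $3/2$ is optimal, and our theorem says nothing about removal rates that satisfy neither \eqref{1.2} nor \eqref{1.3}. Monotonicity, however, cannot be removed. Theorem \ref{TH-Hopf} gives periodic coexistence of a Monod species and a Haldane species for any two different removal rates, as close to $D$ as we wish. Hence the theorem of \cite{BW} for nonmonotone responses does not extend to any neighborhood of the equal rates. Such an extension is discussed in \cite{Sari10} as a conjecture of Wolkowicz and Lu.

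Section \ref{section2} contains a priori bounds and reduces the problem to the convergence of $S$. This convergence is proved in Section \ref{section3} under \eqref{1.3}, and in Section \ref{section4} under \eqref{1.2}. The global stability theorem follows in Section \ref{section5}. The periodic orbits are constructed in Section \ref{section6}.

\section{Dissipativity}\label{section2}

Assumption \ref{ASS1.1} is in force in Sections \ref{section2}--\ref{section5}. The nonnegative cone is positively invariant, and each $x_i$ is either always positive or identically zero.

\begin{lemma}\label{LE2.1}
Every solution is bounded on $[0,\infty)$, and so are $S'$ and $S''$. Moreover $S(t)>0$ for $t>0$, and $\liminf_{t\to\infty}S(t)>0$.
\end{lemma}

\begin{proof}
The sum $Z=S+\sum_i x_i$ satisfies $Z'\le DS^0-\min(D,D_1,\dots,D_n)Z$, so it is bounded. The bounds on the derivatives follow from \eqref{1.1}. Since $p_i$ is $C^1$ and vanishes at $0$, we have $S'\ge DS^0-CS$ for some $C>0$, which gives the last assertions.
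\end{proof}

\begin{lemma}\label{LE2.2}
If $x_1(0)>0$ and $S(t)$ has a limit as $t\to\infty$, then the solution converges to $E_1$.
\end{lemma}

\begin{proof}
If the limit were larger than $\lambda_1$, then $x_1$ would be unbounded. If it were smaller, all the $x_i$ would tend to $0$, and then $S\to S^0>\lambda_1$. So the limit is $\lambda_1$, and $x_i\to0$ for $i\ge2$. As $S''$ is bounded, $S'\to0$, and the first equation of \eqref{1.1} gives $D_1x_1\to D(S^0-\lambda_1)$.
\end{proof}

At an equilibrium, $S$ belongs to the finite set
\[
\mathcal{L}=\{S^0,\lambda_1,\dots,\lambda_n\}.
\]

\section{Lyapunov functional}\label{section3}

In this section we assume \eqref{1.3} and fix a solution with $x_1(0)>0$. We discard the absent species and choose an index $k$ such that $D_j\le D$ for all $j\ne k$. After a shift of time, $S(t)$ stays in a compact subset of $(0,\infty)$ for $t\ge0$. By modifying the $p_i$ to the right of $\max(S^0,\sup S)$, we may assume that they map $[0,\infty)$ onto itself. This does not change the solution, and it makes all the $\lambda_i$ finite.

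We give the solution an artificial past by setting
\[
x_i(t)=x_i(0),\quad P_i(t)=D_i,\quad b_i(t)=D_ix_i(0),\qquad t<0 .
\]
Then $x_i$ is Lipschitz continuous on $\R$, and $x_i'=b_i-D_ix_i$ for $t\ne0$. Define
\[
z_i(t)=\int_0^\infty e^{-Da}b_i(t-a)\dd a .
\]
For $t>0$ we have $z_i'=b_i-Dz_i$. Hence $S+\sum_i z_i-S^0$ is a multiple of $e^{-Dt}$, which is the forward form of \eqref{1.4}. In particular, for some constant $C_0$,
\begin{equation}\label{3.1}
S'+\sum_i z_i'=C_0e^{-Dt}.
\end{equation}

Consider the continuous, strictly increasing function
\[
\varphi(S)=p_k(S)-D_k+D\ln\frac{p_k(S)}{D_k},\qquad S>0 .
\]
For species $k$, we set $w=D_kx_k$ and $h(y)=y\ln y-y+1\ge0$, and we define
\[
U(t)=D\,w(t)\int_0^\infty e^{-Da}\,h\!\left(\frac{b_k(t-a)}{w(t)}\right)\dd a .
\]

\begin{lemma}\label{LE3.1}
Whatever the value of $D_k>0$, we have $U'\le\varphi(S)z_k'-g_k^2x_k$ for $t>0$.
\end{lemma}

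\begin{proof}
We can write
\[
U=D\int_0^\infty e^{-Da}\,(b_k\ln b_k-b_k)(t-a)\dd a-Dz_k\ln w+w .
\]
Since $w'=g_kw$, differentiation gives
\[
U'=D\big[w\,h(b_k/w)-U\big]+g_k(w-Dz_k).
\]
Jensen's inequality for the probability density $De^{-Da}$, followed by the tangent line inequality for $h$ at $b_k/w=P_k/D_k$, gives
\[
U\ge w\,h(Dz_k/w)\ge w\,h(b_k/w)-z_k'\ln(P_k/D_k).
\]
Finally $w-Dz_k=z_k'-g_kx_k$, and the result follows.
\end{proof}

For $j\ne k$, define
\[
G_j(y)=\int_{D_j}^y\big[\varphi(p_j^{-1}(\sigma))-\varphi(\lambda_j)\big]\dd\sigma,\qquad y>0 .
\]
This function is convex and nonnegative, and it vanishes only at $y=D_j$. Set
\[
W_j(t)=\int_0^\infty e^{-Da}\,x_j(t-a)\,G_j\!\left(\frac{b_j(t-a)}{x_j(t-a)}\right)\dd a .
\]

\begin{lemma}\label{LE3.2}
For $j\ne k$ and $t>0$, we have $W_j'\le\big(\varphi(S)-\varphi(\lambda_j)\big)z_j'-D_jW_j$.
\end{lemma}

\begin{proof}
We drop the index $j$, except in $D_j$. We write $G$ and $G'$ for the values of $G_j$ and its derivative at $P=P_j(t)$. Thus $G'=\varphi(S)-\varphi(\lambda_j)$ and
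\begin{equation}\label{3.2}
W'=xG-DW .
\end{equation}
Let $X=\int_0^\infty e^{-Da}x(t-a)\dd a$. Inserting $b=x'+D_jx$ in the definition of $z$ and integrating by parts, we get
\[
(D-D_j)X=x-z .
\]
Jensen's inequality for the probability density $e^{-Da}x(t-a)/X$ gives
\[
W\ge X\,G_j(z/X)\ge X(G-PG')+zG' .
\]
Since $D-D_j\ge0$, it follows that
\begin{align*}
W'+D_jW&=xG-(D-D_j)W\\
&\le xG-(x-z)(G-PG')-(D-D_j)zG'\\
&=G'(Px-Dz)+z\big[G+G'(D_j-P)\big].
\end{align*}
Here $Px-Dz=z'$. By convexity, the last bracket is at most $G_j(D_j)=0$.
\end{proof}

\begin{proposition}[Lyapunov functional]\label{PRO3.3}
Let Assumption \ref{ASS1.1} and \eqref{1.3} be satisfied. The function
\[
V(t)=\int_{\lambda_k}^{S(t)}\varphi(\sigma)\dd\sigma+U(t)+\sum_{j\ne k}\big[W_j(t)+\varphi(\lambda_j)z_j(t)\big]
\]
satisfies, for some constant $C$,
\begin{equation}\label{3.3}
V'\le Ce^{-Dt}-g_k^2x_k-\sum_{j\ne k}D_jW_j .
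\end{equation}
Moreover $S(t)$ has a limit as $t\to\infty$.
\end{proposition}

\begin{proof}
Inequality \eqref{3.3} follows from Lemmas \ref{LE3.1} and \ref{LE3.2}, from \eqref{3.1}, and from the boundedness of $\varphi(S(t))$. As $U\ge0$ and the other terms are bounded, $V$ is bounded below. Hence $g_k^2x_k$ and the $W_j$ are integrable on $(0,\infty)$. By \eqref{3.2}, so are the functions $x_jG_j(P_j)$. Since $g_k^2x_k$ and $x_jG_j(P_j)$ are uniformly continuous, they tend to $0$.

Suppose that $S$ has no limit, and choose $\sigma\notin\mathcal L$ strictly between $\liminf S$ and $\limsup S$. If $t_l\to\infty$ and $S(t_l)=\sigma$, then $x_i(t_l)\to0$ for every $i$. Therefore $S'(t_l)\to D(S^0-\sigma)\ne0$. So, for large times, the level $\sigma$ can be crossed in one direction only. This is a contradiction.
\end{proof}

\section{Damping of the oscillations}\label{section4}

In this section we assume \eqref{1.2}, and we consider solutions with $S>0$. We will use several times the following consequence of the identity $x_i''=(g_i'+g_i^2)x_i$:
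\begin{equation}\label{4.1}
\text{each $x_i$ is convex on any interval where $S$ is nondecreasing.}
\end{equation}

\begin{lemma}\label{LE4.1}
Let $S'(t_0)=0$ on a solution that is not an equilibrium. Then either $S''(t_0)\ne0$, or $S'<0$ in a punctured neighborhood of $t_0$. In particular the zeros of $S'$ are isolated.
\end{lemma}

\begin{proof}
The function $v=S'$ satisfies
\begin{equation}\label{4.2}
v'=-\alpha v+\beta,\qquad \alpha=D+\sum_i p_i'(S)x_i,\qquad \beta=-\sum_i P_ig_ix_i .
\end{equation}
If $v(t_0)=v'(t_0)=0$, then $\beta(t_0)=0$ and $\beta'(t_0)=-\sum_i P_ig_i^2x_i$. This number is negative, since otherwise we would be at an equilibrium. The result follows from the formula $v(t)=\int_{t_0}^t\exp\big(-\int_s^t\alpha\big)\beta(s)\dd s$.
\end{proof}

\subsection{A fall followed by a rise}

In this subsection we rescale time so that $D=1$, and we write $\rho=3/2$. Thus $D_i\le\rho$. We consider a solution on $[-L,T]$, with $L,T>0$, such that
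\begin{equation}\label{4.3}
\begin{array}{c}
S\text{ is nonincreasing on }[-L,0]\text{ and strictly increasing on }[0,T],\\[1mm]
S(-L)\le S(T).
\end{array}
\end{equation}
Then $S'(0)=0$. Set
\begin{equation}\label{4.4}
\xi(t)=S(t)-S(0),\qquad F(t)=\xi'(t)+\xi(t)=B(0)-B(t).
\end{equation}
For $0\le r\le T$, define
\[
m_i(r)=\frac1r\int_0^rP_i(t)\dd t,\qquad
\overline H(r)=\sum_i x_i(0)\big(m_i(r)-P_i(0)\big),
\]
with $m_i(0)=P_i(0)$, and
\[
K(r)=\frac{\rho}{T}\int_0^r t\,\xi'(t)\dd t .
\]
The function $m_i$ is nondecreasing, and $P_i(0)\le m_i(r)\le P_i(r)$.

The first lemma limits how much the rise can accelerate. It is the only place where the value of $\rho$ is used.

\begin{lemma}\label{LE4.2}
For $0\le r\le T$, we have $K(r)\le\xi(r)+\overline H(r)$.
\end{lemma}

\begin{proof}
Let $H(t)=\sum_i x_i(0)(P_i(t)-P_i(0))$, which is nonnegative and nondecreasing on $[0,T]$. By \eqref{4.1}, on this interval,
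\[
t\,b_i'(t)\ge P_i(t)\,t\,x_i'(t)\ge P_i(t)\big(x_i(t)-x_i(0)\big).
\]
Summing over $i$, we get $tF'\le F+H$. The function $q=t\xi'-2\xi$ vanishes at $0$ and satisfies
\[
q'+q=tF'-F-\xi\le H .
\]
Hence $q(t)\le\int_0^te^{s-t}H(s)\dd s\le H(t)$. Integrating over $[0,r]$, and integrating $\xi$ by parts, we obtain
\[
3\int_0^rt\,\xi'(t)\dd t\le r\big(2\xi(r)+\overline H(r)\big).
\]
Since $\rho=3/2$ and $r\le T$, the result follows.
\end{proof}

We now define the kernel. For $t\in[-L,0]$, let $r(t)\in[0,T]$ be the time at which the nutrient returns to the level $S(t)$, that is, $S(r(t))=S(t)$. The function $r$ is continuous, and $r(0)=0$. Set
\[
\kappa(t)=\frac{\rho\,r(t)}{T}\in[0,\rho],\qquad
\gamma(a)=\exp\left(-\int_{-a}^0\kappa(t)\dd t\right).
\]
For a continuous function $f$ on $[-L,0]$, let $\av f$ be the solution of
\[
\av f'=\kappa\,(f-\av f),\qquad \av f(-L)=f(-L).
\]
Then $\av f(t)$ is an average of the earlier values of $f$. In particular,
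\[
\av f(0)=\gamma(L)f(-L)-\int_0^L\gamma'(a)f(-a)\dd a
\]
is the mean of $f(-a)$ for the probability measure on $[0,L]$ with tail $\gamma$. Finally, let $\tau$ be the solution of $\tau'=1-\kappa\tau$, $\tau(-L)=0$. Then $\tau\ge0$, and the mean of $a$ for this measure is
\begin{equation}\label{4.5}
\tau(0)=\int_0^L\gamma(a)\dd a\ge L\,\gamma(L).
\end{equation}

\begin{remark}
If $f$ is convex on $[-L,T]$, Jensen's inequality gives
\[
\av f(0)+\tau(0)\,\frac{f(T)-f(0)}{T}\ge f(0).
\]
The births $b_i$ need not be convex. The next lemma shows that, for our choice of $\kappa$, they satisfy this inequality nevertheless, and with a remainder.
\end{remark}

\begin{lemma}\label{LE4.4}
For each $i$,
\begin{equation}\label{4.6}
\av{b_i}(0)+\tau(0)\,\frac{b_i(T)-b_i(0)}{T}\ \ge\ x_i(0)\,\av{m_i\circ r}(0).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$, except in $D_i$, and we write $m$ for $m_i\circ r$. Let
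\[
\bar p=m_i(T),\qquad \bar g=\bar p-D_i,\qquad
f_0=\left\{\begin{array}{ll}P(T)\,\bar g,&\text{if }\bar g\ge0,\\ P(0)\,\bar g,&\text{if }\bar g<0.\end{array}\right.
\]

\noindent\textit{First step: two consequences of the rise.}
We have $x(T)=x(0)e^{T\bar g}$. So, for each $y\in[P(0),P(T)]$,
\[
b(T)-b(0)\ge y\,x(0)\big(e^{T\bar g}-1\big)\ge y\,x(0)\,T\bar g .
\]
Therefore
\begin{equation}\label{4.7}
\frac{b(T)-b(0)}{T}\ge x(0)f_0 .
\end{equation}
Next, let $t\in[-L,0]$. Since $P\ge P(t)$ on $[r(t),T]$, we have $T\bar p\ge r(t)m(t)+(T-r(t))P(t)$. This can be written as $\rho(g-\bar g)\le\Lambda$, where
\[
\Lambda=\kappa\,(P-m)\ge0 .
\]
Consequently, on $[-L,0]$,
\begin{equation}\label{4.8}
y\,g\le\Lambda+y\,\bar g\qquad\text{for all } y\in[0,\rho].
\end{equation}

\noindent\textit{Second step: a comparison function.}
Let $c\ge0$ be the solution on $[-L,0]$ of
\[
c'=\kappa\,(P-c)-g\,c,\qquad c(-L)=m(-L).
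\]
Then $(cx)'=\kappa(b-cx)$ and $(cx)(-L)\le b(-L)$, so that $cx\le\av b$. In view of \eqref{4.7}, it is enough to prove that
\[
e=c+\tau f_0-\av m
\]
is nonnegative. This function satisfies
\begin{equation}\label{4.9}
e'=-\kappa e+(\Lambda+f_0-gc),\qquad e(-L)=0 .
\end{equation}

\noindent\textit{Third step: the times where $g>0$.}
Since $P$ is nonincreasing on $[-L,0]$, these times, if there are any, form an interval starting at $-L$. On this interval $c'\le0$ whenever $c\ge P(T)$, because $P\le P(T)$. Also $c'\le0$ whenever $c\ge\rho$, because then $P-c\le g$ and $c'\le(\kappa-c)g$. As $c(-L)\le\bar p\le P(T)$, we deduce that
\[
c\le P(T)\quad\text{and}\quad c\le\max(\rho,\bar p)
\]
on this interval. We claim that $gc\le\Lambda+f_0$ there.
\begin{itemize}
\item[(i)] If $\bar g<0$, then $P(0)\le\bar p<\rho$ and $c\le\rho$. By \eqref{4.8},
\[
gc\le\rho g\le\Lambda+\rho\bar g\le\Lambda+f_0 .
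\]
\item[(ii)] If $\bar g\ge0$ and $c\le\rho$, then \eqref{4.8} gives $gc\le\Lambda+c\bar g\le\Lambda+f_0$.
\item[(iii)] If $\bar g\ge0$ and $\rho<c\le\bar p$, then
\begin{align*}
(c-\rho)g&\le(\bar p-\rho)\big(P(T)-D_i\big)\\
&=\big(P(T)-\rho\big)\bar g-(\rho-D_i)\big(P(T)-\bar p\big)\le\big(P(T)-\rho\big)\bar g .
\end{align*}
Adding \eqref{4.8} with $y=\rho$ gives the claim.
\end{itemize}

\noindent\textit{Fourth step: the times where $g\le0$.}
If $\bar g\ge0$, then $gc\le0\le\Lambda+f_0$. If $\bar g<0$, then $f_0\le0$, so that $c\ge e+\av m\ge e+P(0)$. Using \eqref{4.8} with $y=P(0)<\rho$, we get
\[
gc\le ge+gP(0)\le ge+\Lambda+f_0 .
\]

We now return to \eqref{4.9}. On the whole of $[-L,0]$ we have $e'\ge-\kappa e$ if $\bar g\ge0$, and $e'\ge-\big(\kappa+\min(g,0)\big)e$ if $\bar g<0$. In both cases $e\ge0$.
\end{proof}

\begin{proposition}\label{PRO4.5}
Let Assumption \ref{ASS1.1} and \eqref{1.2} be satisfied, with any $D>0$. If a solution satisfies \eqref{4.3}, then
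\begin{equation}\label{4.10}
-S'(-L)\ge D\,L\,\frac{S(T)-S(0)}{T}.
\end{equation}
In particular, along a solution that is not an equilibrium, the successive local maximum values of $S$ are strictly decreasing.
\end{proposition}

\begin{proof}
We may take $D=1$. Summing \eqref{4.6} over $i$ and using \eqref{4.4}, we obtain
\begin{equation}\label{4.11}
-\av{\xi'}(0)-\av\xi(0)\ \ge\ \tau(0)\frac{F(T)}{T}+\av{\overline H\circ r}(0).
\end{equation}
Let $\theta$ be the inverse of $\xi|_{[0,T]}$. Then $K(r(t))=\frac\rho T\int_0^{\xi(t)}\theta(u)\dd u$, so $K\circ r$ is $C^1$ with derivative $\kappa\xi'$. It follows that
\[
N=\av{\xi'}-K\circ r+\av{K\circ r}
\]
satisfies $N'=-\kappa N$ and $N(-L)=\xi'(-L)$. Since $K(r(0))=0$, this gives
\[
\av{\xi'}(0)=\gamma(L)\,\xi'(-L)-\av{K\circ r}(0).
\]
We insert this in \eqref{4.11} and use $\xi=\xi\circ r$ on $[-L,0]$. We find
\[
-\gamma(L)\,\xi'(-L)\ \ge\ \tau(0)\frac{F(T)}{T}+\av{(\xi+\overline H-K)\circ r}(0).
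\]
The last term is nonnegative by Lemma \ref{LE4.2}. As $F(T)\ge\xi(T)>0$, inequality \eqref{4.10} follows from \eqref{4.5}.

By Lemma \ref{LE4.1}, between two consecutive local maxima $S$ first decreases and then increases strictly. If the second maximum were not lower than the first, \eqref{4.10} would give $S'<0$ at the first one, which is impossible.
\end{proof}

\subsection{Complete orbits}

\begin{proposition}\label{PRO4.6}
Let Assumption \ref{ASS1.1} and \eqref{1.2} be satisfied. Then, for every solution, $S(t)$ has a limit as $t\to\infty$.
\end{proposition}

\begin{proof}
Suppose not. Then $S$ has infinitely many local maxima. By Proposition \ref{PRO4.5}, their values decrease to $M=\limsup S$. Choose $\sigma$ such that
\[
\liminf S<\sigma<M\quad\text{and}\quad[\sigma,M)\cap\mathcal L=\emptyset .
\]
There are local minima below $\sigma$ at arbitrarily large times, and after each of them $S$ increases until it exceeds $M$. Since $S'$ is bounded, we can find $\delta>0$ and $s_l\to\infty$ such that $S(s_l)=\sigma$ and $S$ increases on $[s_l,s_l+\delta]$.

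Along a subsequence, the translates of the solution by $s_l$ converge in $C^1_{\rm loc}(\R)$ to a bounded complete orbit $(\tilde S,\tilde x)$ with $0<\tilde S\le M$. We denote its total flux of births by $\tilde B$, so that
\begin{equation}\label{4.12}
\tilde S'+D\tilde S=DS^0-\tilde B .
\end{equation}
This orbit is not an equilibrium, because $\tilde S(0)=\sigma\notin\mathcal L$. As $\tilde S$ is nondecreasing on $[0,\delta]$, Lemma \ref{LE4.1} gives $\tilde S'>0$ on $(0,\delta)$. Let $(t_0,t_+)\supset(0,\delta)$ be the maximal interval on which $\tilde S'>0$.

We first show that $t_0>-\infty$. Otherwise, by \eqref{4.1}, each $\tilde x_i$ is convex and bounded on $(-\infty,t_+)$, hence nondecreasing. Then $\tilde B$ is nondecreasing there. By \eqref{4.12}, $\tilde S'$ is positive and decreasing on $(-\infty,t_+)$, which contradicts the boundedness of $\tilde S$.

By Lemma \ref{LE4.1}, $t_0$ is a strict local minimum. Let $(t_-,t_0)$, with $t_-\ge-\infty$, be the maximal open interval ending at $t_0$ on which $\tilde S'\le0$. There are times $\theta_l\in(t_-,t_0)$ such that
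\begin{equation}\label{4.13}
\theta_l\searrow t_-\quad\text{and}\quad\tilde S'(\theta_l)\to0 .
\end{equation}
Indeed, $\tilde S'(t_-)=0$ if $t_-$ is finite, and otherwise we use the boundedness of $\tilde S$.

\noindent\textit{Case $t_+<\infty$.}
By Lemma \ref{LE4.1}, $t_+$ is a strict local maximum of $\tilde S$. So $\tilde S(t_+)$ is a limit of local maximum values of $S$, taken at times tending to infinity. Hence $\tilde S(t_+)=M\ge\tilde S(\theta_l)$. Proposition \ref{PRO4.5}, applied on $[\theta_l,t_+]$, gives
\[
-\tilde S'(\theta_l)\ge D\,(t_0-\theta_l)\,\frac{M-\tilde S(t_0)}{t_+-t_0}.
\]
This contradicts \eqref{4.13}.

\noindent\textit{Case $t_+=\infty$.}
Each $\tilde x_i$ is convex and bounded on $[t_0,\infty)$, hence nonincreasing there. If $\tilde x_i\not\equiv0$, then $\tilde x_i'(0)\le0$ gives $\lambda_i\ge\sigma$, and therefore $\lambda_i\ge M$. It follows that every $\tilde x_i$ is nonincreasing on $\R$. Thus $\tilde B$ is nonincreasing on $(t_-,t_0]$, and \eqref{4.12} gives
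\[
-\tilde S'(\theta_l)\ge D\big(\tilde S(\theta_l)-\tilde S(t_0)\big)\ge D\big(\tilde S(\theta_1)-\tilde S(t_0)\big)>0 .
\]
This again contradicts \eqref{4.13}.
\end{proof}

\section{Global stability result}\label{section5}

\begin{theorem}[Competitive exclusion]\label{TH-GAS}
Let Assumption \ref{ASS1.1} be satisfied. Assume that $D_i\le\frac32D$ for all $i$, or that at most one of the $D_i$ is larger than $D$. Then the equilibrium $E_1$ of \eqref{1.1} is asymptotically stable, and it attracts every nonnegative solution with $x_1(0)>0$.
\end{theorem}

\begin{proof}
By Proposition \ref{PRO4.6} in the first case, and by Proposition \ref{PRO3.3} in the second, $S(t)$ converges. By Lemma \ref{LE2.2}, the solution converges to $E_1$.

Let $\eta=p_1'(\lambda_1)D(S^0-\lambda_1)/D_1>0$. The eigenvalues of the linearization at $E_1$ are the numbers $p_i(\lambda_1)-D_i<0$ for $i\ge2$, and the two roots of $\mu^2+(D+\eta)\mu+D_1\eta=0$. All of them have negative real parts, so $E_1$ is asymptotically stable.
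\end{proof}

\section{Hopf's bifurcation}\label{section6}

We now show that the conclusion of Theorem \ref{TH-GAS} is lost when one species is inhibited by high nutrient concentrations. The periodic orbits arise from a Hopf point on a line of equilibria, a configuration studied in general by Fiedler, Liebscher and Alexander \cite{FLA}. We give a direct proof by averaging.

\begin{assumption}\label{ASS6.1}
We take $n=2$, $D>0$, $D_1>D_2>0$, $S^0>(5D_1+D_2)/(D_1-D_2)$, and
\[
p_1(S)=\frac{2D_1S}{1+S},\qquad p_2(S)=(1+\nu)\,\frac{4D_2S}{1+S+2S^2}.
\]
\end{assumption}

For small $\nu>0$, species $1$ grows for $S>1$, and species $2$ grows on an interval slightly larger than $[1/2,1]$. The union of these two sets is an interval containing $S^0$. For equal rates $D_1=D_2=D$, this configuration leads to competitive exclusion by \cite{BW}.

\begin{theorem}\label{TH-Hopf}
Let Assumption \ref{ASS6.1} be satisfied. For every small enough $\nu>0$, system \eqref{1.1} has a nonconstant periodic solution with $S,x_1,x_2>0$.
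\end{theorem}

\begin{proof}
Set $w_i=D_ix_i$. For $\nu=0$ there is a segment of equilibria, given by $S=1$ and $w_1+w_2=D(S^0-1)$. On it, the coefficient $\alpha$ of \eqref{4.2} equals $D+w_1/2-w_2/4$. It has a simple zero at
\[
w_1^*=\frac{D(S^0-5)}{3}>0,\qquad w_2^*=\frac{2D(S^0+1)}{3}.
\]
By Assumption \ref{ASS6.1}, we can define $\omega>0$ by
\[
\omega^2=\frac{D_1w_1^*}{2}-\frac{D_2w_2^*}{4}=\frac D6\big[D_1(S^0-5)-D_2(S^0+1)\big].
\]
Near this equilibrium we use the variables
\[
s=S-1,\qquad v=S',\qquad \zeta=\frac{2}{D_1}\ln\frac{w_1}{w_1^*}+\frac{4}{D_2}\ln\frac{w_2}{w_2^*}.
\]
They are smooth local coordinates for small $\nu$, because at the equilibrium
\[
\det\frac{\partial(v,\zeta)}{\partial(w_1,w_2)}=-\frac{8\omega^2}{D_1D_2w_1^*w_2^*}\ne0 .
\]
Expanding $p_1$ and $p_2$ at $S=1$, we find
\[
\zeta'=4\nu-\tfrac54s^2+O(|s|^3+|\nu s|).
\]
With $y=(s,v,\zeta)$, the coefficients of \eqref{4.2} have the form
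\begin{align*}
\alpha&=\ell_1(y)+O(|y|^2+|\nu|),\\
\beta&=-s\big(\omega^2+\ell_2(y)\big)-C\nu+O(|y|^3+|\nu||y|+\nu^2),
\end{align*}
where $\ell_1,\ell_2$ are linear forms and $C$ is a constant. The coefficient $\alpha_0$ of $\zeta$ in $\ell_1$ is not zero, since the segment of equilibria is the $\zeta$-axis and $\alpha$ has a simple zero on it.

Put $\nu=\varepsilon^2$ and replace $y$ by $\varepsilon y$. We obtain the system
\[
\left\{
\begin{array}{l}
s'=v,\\[1mm]
v'=-\omega^2s-\varepsilon\big[v\,\ell_1(y)+s\,\ell_2(y)+C\big]+O(\varepsilon^2),\\[1mm]
\zeta'=\varepsilon\big(4-\tfrac54s^2\big)+O(\varepsilon^2),
\end{array}
\right.
\]
which is smooth in $(y,\varepsilon)$ for bounded $y$ and small $\varepsilon$. Let $I=(v^2+\omega^2s^2)/2$. For $\varepsilon=0$, the orbits with $I>0$ have period $2\pi/\omega$. Along them $v^2$ has mean $I$ and $s^2$ has mean $I/\omega^2$, while $v$, $sv$ and the cubic monomials in $(s,v)$ have mean zero. Hence the return map to $\{s=0,\ v>0\}$ is
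\[
(I,\zeta)\longmapsto(I,\zeta)+\frac{2\pi\varepsilon}{\omega}\left(-\alpha_0\,\zeta I,\ 4-\frac{5I}{4\omega^2}\right)+O(\varepsilon^2).
\]
The vector in parentheses vanishes at $(I,\zeta)=(16\omega^2/5,0)$, and its Jacobian matrix is invertible there. We divide the fixed point equation by $\varepsilon$ and apply the implicit function theorem. This gives a fixed point near $(16\omega^2/5,0)$ for every small $\varepsilon>0$. The corresponding periodic solution of \eqref{1.1} is not constant, since $I>0$. It is positive, since it stays within $O(\varepsilon)$ of a positive equilibrium of the system with $\nu=0$.
\end{proof}

\end{document}
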